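# A short proof of posterior consistency for multivariate max-stable distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Padoan and Rizzelli studied posterior consistency for Bernstein-polynomial priors on max-stable distributions, with known or unknown margins, and with exact data or block maxima. We derive all these cases from one pointwise comparison of densities. The proof needs only finite entropy of the true density, and it removes the restrictions on the Weibull shape and on the compactness of the prior's support. We also show that three boundary clauses of the original statements are false as printed, and we correct them.

## 1. Introduction

**Previous work.** Bernstein priors on angular measures were introduced in [MPA] and [HCC]. Bayesian asymptotics for parametric max-stable models are in [DEO2]. The nonparametric theory is due to Padoan and Rizzelli [PR], whom I cite by the numbering of the arXiv text. Their consistency theorem has three forms:

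- known margins (Theorem 3.9);
- unknown Fréchet, Weibull or Gumbel margins (Theorems 3.13, 3.15, 3.17 and Corollary 3.14);
- block maxima with data-dependent priors (Theorems 4.6, 4.14, 4.18).

I know of no other proof of these results. The later paper [PR2] treats univariate maxima. The bounds in [H] concern Kolmogorov and Wasserstein distances, which do not control likelihoods.

The proof in [PR] fills a long supplement. It computes derivatives of the exponent function through incomplete beta functions and estimates them case by case. It gives separate Kullback–Leibler arguments for bounded and unbounded angular densities and for different margins. It reaches block maxima through remote contiguity.

**What is new.** On the Gumbel scale, a max-stable density is $e^{-V}W$, where $W$ is built from the angular measure by sums, products and integrals. These operations preserve pointwise domination and log-Lipschitz bounds. This gives one inequality, Lemma 2, which supplies both the prior mass and the covering numbers. One testing argument then proves all three forms of the theorem, with none of the machinery above.

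The result is also stronger.

- The true angular density may be discontinuous or unbounded in any dimension.
- Weibull shapes may be any positive numbers, and their prior need not have compact support. Lemma 5 gives the tests whose existence is left open in [PR, Remark 3.16].
- For Weibull block maxima, convergence is almost sure when the norming estimators are strongly consistent. In [PR] it is in probability.

**Three corrections.** The following clauses of [PR] cannot be proved, because they are false. Section 7 gives the counterexamples and is not used in the main proof.

1. For $d=2$, [PR] admit some unbounded angular densities of infinite entropy. For each of these, some admissible prior is inconsistent.
2. For $d=2$, they claim Kolmogorov–Smirnov consistency for the angular measure. Whenever the true measure has an atom, this fails for some admissible prior.
3. For an unknown Weibull endpoint, they ask only that the prior charge neighbourhoods of the truth. Their proof uses mass on the side $\mu\ge\mu_0$, and this cannot be omitted.

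We prove everything else in the theorems listed.

**Credit and tools.** The testing scheme is that of [S], [BSW] and [GGR]. Termwise comparison in the density formula appears under additional hypotheses in [PR, Lemma C.4], and in differential form in [DEO1]. From [PR] I also take the ideas of bounding a data-dependent prior by fixed ones and of using fourth moments for block maxima.

The main proof uses two facts about max-stable laws: the density formula (1) and uniqueness of the angular measure. Its other tools are textbook ones, such as Bernstein's approximation theorem and Hoeffding's inequality.

## 2. The model and the theorem

Fix $d\ge2$. Write $|\cdot|$ for the $\ell^1$ norm and $C$ for constants that may change from line to line. For laws $G,G'$ with densities $g,g'$, put
$$\|G-G'\|=\sup_A|G(A)-G'(A)|=\int(g-g')^+ .$$
This distance is uniformly equivalent to the Hellinger distance. Since $1-1/t\le\log t$, it satisfies $\|G-G'\|\le\int g\log^+(g/g')$.

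**Angular measures.** Let $S=\{w\ge0:|w|=1\}$, with vertices $e_j$ and measure $dw=dw_1\cdots dw_{d-1}$. Let $\mathcal H$ consist of the probability measures
$$H=\sum_jp_j\delta_{e_j}+h(w)\,dw\qquad\text{with}\qquad\int w_j\,dH=1/d\ \text{ for all }j .$$
Any $h\ge0$ with $\int w_jh\le1/d$ for all $j$ has a unique *completion* in $\mathcal H$, given by $p_j=1/d-\int w_jh$. The completion of $h=0$ is denoted $H_\perp$.

For $k>d$, let $\mathcal H_k\subset\mathcal H$ consist of the mixtures of the $\delta_{e_j}$ and the Dirichlet laws $\mathrm{Dir}(\alpha)$, where the $\alpha_j$ are positive integers with $|\alpha|=k$. We call these *Bernstein measures*, and identify $\mathcal H_k$ with its polytope of mixture weights. Multiplying $h$ by $\sum_jw_j=1$ shows that $\mathcal H_k\subset\mathcal H_{k+1}$.

The prior $\Pi$ is that of [PR, Condition 3.8]:

**(P)** Draw $k\ge k_*$ with probability $\lambda(k)>0$, where $\sum_{i\ge k}\lambda(i)\le C\exp(-\kappa k^{d-1})$ for some $\kappa>0$. Then draw $H$ from a law with full support on $\mathcal H_k$.

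**Densities.** For $s\in\mathbb R^d$ let
$$V_H(s)=d\int\max_j\,(w_je^{-s_j})\,dH(w),\qquad T(s)=\sum_je^{-s_j}.$$
Then $e^{-V_H}$ is a max-stable distribution function with standard Gumbel margins. It determines $H$ among all finite measures on $S$ [R, Ch. 5]. By [DEO1, Proposition 2.1], written in logarithmic coordinates, its density is
$$q_H=e^{-V_H}W_H,\qquad W_H=\sum_{\mathcal P}\prod_{I\in\mathcal P}D_I .\tag{1}$$
Here $\mathcal P$ runs over the partitions of $\{1,\dots,d\}$, and $D_I=-\partial_IV_H$ is given by
$$D_I(s)=\sum_j\mathbf 1_{I=\{j\}}\,d\,p_je^{-s_j}+\int_{(0,\infty)^{I^c}}\phi_h(s-u)\,du,$$
$$\phi_h(s)=\frac{d\,e^{s_1+\dots+s_d}}{|e^s|^{d+1}}\;h\!\left(\frac{e^s}{|e^s|}\right).$$
In the integral, $u_j=0$ for $j\in I$. If $I^c$ is empty, the integral means $\phi_h(s)$. In particular $\log q_{H_\perp}=-T-\sum_js_j$.

Under every $q_H$ we have $Ee^{ts_j}=\Gamma(1-t)<\infty$ for $t<1$. Thus $T$ and $|s|$ have all moments, and $ET=d$.

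**Margins.** Fix one of the following families of maps $s_\theta$, applied to each coordinate with its own parameters.

| Family | $s_\theta(x)$ | Domain |
|---|---|---|
| Fréchet | $\rho\log(x/\sigma)$ | $x>0$ |
| Gumbel | $(x-\mu)/\sigma$ | $x\in\mathbb R$ |
| Weibull | $-\omega\log((\mu-x)/\sigma)$ | $x<\mu$ |

The parameter space $\Theta$ allows all $\rho,\omega,\sigma>0$ and $\mu\in\mathbb R$. Let $G_{H,\theta}$ be the image of $q_H$ under $s_\theta^{-1}$, and let $g_{H,\theta}$ be its density.

In the Weibull family, $\theta\preceq\theta'$ means that $\mu_j\le\mu'_j$ for all $j$. In the other families, $\theta\preceq\theta'$ always holds.

**Data and posterior.** Fix $(H_0,\theta_0)\in\mathcal H\times\Theta$, and write $q_0,g_0,G_0,E_0$ for the corresponding objects. For $p=1,4$ consider the condition
$$\int q_0\,(\log^+q_0)^p\,ds<\infty.\tag{$\mathrm E_p$}$$
Both hold whenever $h_0$ is bounded (Section 6). The observations $X_{n1},\dots,X_{nn}$ are i.i.d. with law $F_n$ and density $f_n$, in one of two settings.

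**(I)** $X_{ni}=X_i$ is a single i.i.d. sequence from $G_0$, and $(\mathrm E_1)$ holds.

**(II)** $\|F_n-G_0\|\to0$, there is a constant $J$ with $f_n\le Jg_0$ for large $n$, and $(\mathrm E_4)$ holds. Different rows may depend on each other arbitrarily.

The prior $\Psi_n$ on $\Theta$ may depend on the data, subject to:

**(M)** There are fixed finite measures $\Psi_\pm$ such that, almost surely, $\Psi_-\le\Psi_n\le\Psi_+$ for large $n$. For every $\eta>0$,
$$\Psi_-\{\theta\succeq\theta_0:|\theta-\theta_0|<\eta\}>0 .$$

The posterior is $d\Pi_n\propto L_n\,d(\Pi\times\Psi_n)$, where
$$L_n(H,\theta)=\prod_{i=1}^n\frac{g_{H,\theta}(X_{ni})}{f_n(X_{ni})}.$$

**Theorem.** *Assume (P), (M), and either (I) or (II). Then, almost surely:*

*(a) For every $\varepsilon>0$, $\Pi_n(\|G_{H,\theta}-G_0\|>\varepsilon)\to0$ exponentially fast.*

*(b) The predictive density $\int g_{H,\theta}\,d\Pi_n$ converges to $g_0$ in Hellinger distance.*

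*(c) $\Pi_n(U\times U')\to1$ for every weak neighbourhood $U$ of $H_0$ and every neighbourhood $U'$ of $\theta_0$. If $H_0$ has no atoms, $U$ may be a Kolmogorov–Smirnov neighbourhood.*

*If $\Psi_-\le\Psi_n\le\Psi_+$ holds only with probability tending to one, then (a)–(c) hold in probability. Finally, $\Pi$ induces a prior with full Hellinger support on $\{q_H:H\in\mathcal H\}$.*

## 3. The comparison inequality

**Lemma 1.** *If $H,H'\in\mathcal H$ and $H'\ge e^{-\delta}H$ with $\delta\ge0$, then $q_{H'}\ge e^{-\delta(d+T)}q_H$.*

*Proof.* Each $D_I$ is a positive linear function of $H$, and each product in (1) has at most $d$ factors. So $W_{H'}\ge e^{-d\delta}W_H$.

Now integrate $\max_j w_je^{-s_j}\le\sum_jw_je^{-s_j}$ against the positive measure $H'-e^{-\delta}H$. This gives $V_{H'}-e^{-\delta}V_H\le(1-e^{-\delta})T$, so $V_{H'}\le V_H+\delta T$. ∎

**Lemma 2.** *For each compact box $K\subset\Theta$ there are $\beta\in(0,1]$ and a function*
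$$R(s)=C\sum_j\big(e^{s_j/5}+e^{-Cs_j}\big)$$
*with the following property. Let $H\in\mathcal H$, $H'\in\mathcal H_k$ and $\theta,\theta'\in K$ satisfy*
$$H'\ge e^{-\delta}H,\qquad\theta\preceq\theta',\qquad k|\theta-\theta'|^\beta\le\delta .$$
*Then, on the domain of $s_\theta$,*
$$g_{H',\theta'}\ge e^{-\delta R(s_\theta)}\,g_{H,\theta}.$$

The Gumbel moments show that $ER^4$ is bounded uniformly over all $q_H$. In particular, the conclusion implies $\|G_{H,\theta}-G_{H',\theta'}\|\le C\delta$.

*Proof.* Lemma 1 replaces $H$ by $H'$ at a cost $\delta(d+T)$, which can be absorbed in $\delta R$. So assume $H=H'\in\mathcal H_k$.

For $h=\mathrm{Dir}(\alpha)$, the function $\phi_h(s)$ is a constant times $e^{\alpha\cdot s}/|e^s|^{k+1}$. Each partial derivative of its logarithm lies in $[-k,k]$. Hence it satisfies $f(s)\le e^{k|s-s'|}f(s')$, as does $e^{-s_j}$. This inequality survives translation, positive combination and integration, so it holds for every $D_I$. Therefore
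$$W_H(s)\le e^{dk|s-s'|}\,W_H(s')\qquad\text{for all }s,s'.\tag{2}$$
In particular $W_H$ is finite and positive everywhere.

Put $s=s_\theta(x)$, $s'=s_{\theta'}(x)$ and $\eta=|\theta-\theta'|$. Consider one coordinate and drop its index. In all three families,
$$s'=As+B-\omega'u,\qquad\frac{ds'}{ds}=Ae^{-u},\qquad|\log A|+|B|\le C\eta .$$
For Fréchet and Gumbel margins the terms in $u$ are absent. For Weibull margins, $A=\omega'/\omega$, $B=\omega'\log(\sigma'/\sigma)$, and
$$u=\log\frac{\mu'-x}{\mu-x}=\log\Big(1+\frac{\mu'-\mu}{\sigma}\,e^{s/\omega}\Big)\ge0 .$$
Choose $\beta\le1$ with $\beta\le\omega/5$ throughout $K$, and use $\log(1+t)\le t^\beta/\beta$. In all cases we get
$$|s'-s|+\Big|\log\frac{ds'}{ds}\Big|\le C\eta^\beta e^{|s|/5},\qquad e^{-s'}\le C(1+e^{-Cs}).\tag{3}$$
For Weibull margins, the second bound comes from $e^{-s'}=\big((\mu'-\mu+\sigma e^{-s/\omega})/\sigma'\big)^{\omega'}$.

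Restore the indices. The definition of $V_H$ gives
$$V_H(s')-V_H(s)\le\sum_j(e^{-s_j'}-e^{-s_j})^+\le\sum_je^{-s'_j}|s_j'-s_j| .$$
Together with (2) and (3), this yields
$$\log\frac{g_{H,\theta}(x)}{g_{H,\theta'}(x)}\le\sum_j\Big\{(dk+e^{-s_j'})|s_j'-s_j|+\Big|\log\frac{ds_j'}{ds_j}\Big|\Big\}\le k\eta^\beta R(s).\qquad∎$$

## 4. Approximation, covering and identification

**Lemma 3.** *Let $H_0\in\mathcal H$.*

*(i) There are Bernstein measures $H_m\to H_0$ in total variation, with $h_m\to h_0$ a.e. and $\liminf q_{H_m}\ge q_0$ a.e.*

*(ii) Under $(\mathrm E_p)$, for every $c>0$ there is a Bernstein measure $H_*$ such that $\psi_*=\log^+(q_0/q_{H_*})$ satisfies $E_0\psi_*<c$ and $E_0\psi_*^p<\infty$.*

*Proof.* (i) Approximate $h_0$ in $L^1$ by nonnegative continuous functions on $S$, and approximate these uniformly by their Bernstein polynomials. We obtain nonnegative combinations $b_m$ of Dirichlet densities with $\eta_m=\int|b_m-h_0|\to0$. Pass to a subsequence that converges a.e.

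The function $h_m=b_m/(1+d\eta_m)$ satisfies $\int w_jh_m\le1/d$. Its completion $H_m$ tends to $H_0$ in total variation, so the atoms and the functions $V_{H_m}$ converge. Apply Fatou's lemma to each $D_I$ in (1).

(ii) For $\delta>0$ put $H_m^\delta=e^{-\delta}H_m+(1-e^{-\delta})H_\perp$. Lemma 1, applied to each of the two summands, gives
$$\log q_{H_m^\delta}\ge-C_\delta(1+T+|s|),\qquad\liminf_m\log q_{H_m^\delta}\ge\log q_0-\delta(d+T).\tag{4}$$
So $\log^+(q_0/q_{H_m^\delta})$ is dominated by $\log^+q_0+C_\delta(1+T+|s|)$, which has a finite $p$th moment. By the reverse Fatou lemma,
$$\limsup_mE_0\log^+(q_0/q_{H_m^\delta})\le2d\delta .$$
Take $\delta$ small and then $m$ large. ∎

**Lemma 4.** *Given a compact box $K$ and $\varepsilon>0$, there is $C$ such that, for all $k>d$, the family $\{G_{H,\theta}:H\in\mathcal H_k,\ \theta\in K\}$ has an $\varepsilon$-net of size at most $\exp(Ck^{d-1})$.*

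*Proof.* Let $N\le k^{d-1}$ be the number of Dirichlet components. Fix $\delta>0$, and put $a=e^{-\delta}$ and $\gamma=(1-a)/d$.

Given $H\in\mathcal H_k$, multiply each Dirichlet weight by $a$ and round it up to a multiple of $\gamma/N$. The resulting density $h'$ satisfies
$$\int w_jh'\le a(1/d-p_j)+\gamma=1/d-ap_j .$$
So its completion satisfies $H'\ge aH$. The rounded weights sum to at most one, so there are at most $2^{N+N/\gamma}$ possibilities for $H'$.

Next round each coordinate of $\theta$ upwards to a grid in $K$, fine enough that $k|\theta-\theta'|^\beta\le\delta$. The size of this grid is polynomial in $k$. Lemma 2 gives $\|G_{H,\theta}-G_{H',\theta'}\|\le C\delta$, which is at most $\varepsilon$ for small $\delta$. ∎

**Lemma 5.** *(i) For each neighbourhood $K$ of $\theta_0$ there are $\gamma>0$ and $6d$ half-spaces with the following property. For all $H$ and all $\theta\notin K$, one of these half-spaces $A$ has $|G_{H,\theta}(A)-G_0(A)|\ge\gamma$.*

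*(ii) If $\|G_{H_m,\theta_m}-G_0\|\to0$, then $\theta_m\to\theta_0$ and $H_m\to H_0$ weakly.*

*Proof.* (i) The parameters of a margin are continuous functions of its three quantiles $x_t=s_\theta^{-1}(t)$, $t=-1,0,1$. This is immediate for Fréchet and Gumbel margins. For Weibull margins $x_t=\mu-\sigma e^{-t/\omega}$, so
$$e^{1/\omega}=\frac{x_0-x_{-1}}{x_1-x_0},\qquad\sigma=\frac{x_1-x_0}{1-e^{-1/\omega}},\qquad\mu=x_0+\sigma .$$
Hence there is $\eta>0$ such that $\theta\notin K$ forces some quantile $x_t$ of some margin to differ from its true value $x_t^0$ by more than $\eta$.

At one of the two points $x_t^0\pm\eta$, the value $\exp(-e^{-t})$ then lies between the two marginal distribution functions. The true one differs from this value by a fixed positive amount. These points define the half-spaces.

(ii) Part (i) gives $\theta_m\to\theta_0$. Evaluating the distribution functions at $s_{\theta_m}^{-1}(s)$ then gives $V_{H_m}(s)\to V_{H_0}(s)$. Every weak limit point $H$ of $(H_m)$ therefore has $V_H=V_{H_0}$, and so equals $H_0$. Since $S$ is compact, $H_m\to H_0$. ∎

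## 5. Proof of the theorem

Fix a compact box $K$ with $\theta_0$ in its interior. In setting (I), put $J=1$.

**Step 1: the denominator.** Given $c>0$, take $H_*\in\mathcal H_k$ from Lemma 3(ii), with $k\ge k_*$. Choose $\delta>0$ so that $\psi=(\psi_*+\delta R)\circ s_{\theta_0}$ still satisfies $E_0\psi<c$. Let
$$B=\{H\in\mathcal H_k:H\ge e^{-\delta}H_*\}\times\{\theta\in K:\theta\succeq\theta_0,\ k|\theta-\theta_0|^\beta\le\delta\}.$$
The first factor contains a relative neighbourhood of $H_*$ in the polytope $\mathcal H_k$. So $(\Pi\times\Psi_-)(B)>0$.

By Lemma 2, $g_{H,\theta}\ge e^{-\psi}g_0$ throughout $B$. Hence, on $B$,
$$L_n\ge\exp\Big(-\sum_i\psi_n(X_{ni})\Big),\qquad\psi_n=\psi+\log^+(f_n/g_0).$$
We claim that, almost surely, the sum is at most $2Jcn$ for large $n$.

In setting (I) this is the strong law of large numbers. In setting (II), the bounds $f_n\le Jg_0$ and $\log^+t\le(t-1)^+$ give
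$$E\psi_n(X_{n1})\le J\big(c+\|F_n-G_0\|\big),$$
and the fourth moments of $\psi_n(X_{n1})$ are bounded. Markov's inequality for the fourth power of the centred sum bounds the probability of failure by $O(n^{-2})$. The Borel–Cantelli lemma proves the claim.

Since $c$ is arbitrary, almost surely
$$\liminf_n\frac1n\log\int L_n\,d(\Pi\times\Psi_-)\ge0.\tag{5}$$

**Step 2: the numerator.** Take $\gamma$ from Lemma 5(i), let $0<\varepsilon<\gamma/3$, and put
$$\mathcal B=\{(H,\theta):\|G_{H,\theta}-G_0\|>5\varepsilon\}.$$
Let $k_n=\lfloor(\tau n)^{1/(d-1)}\rfloor$. For small $\tau>0$, Lemma 4 gives an $\varepsilon$-net for $\mathcal H_{k_n}\times K$ of size at most $e^{n\varepsilon^2}$. By (P), $\Pi(\mathcal H\setminus\mathcal H_{k_n})\le Ce^{-\kappa\tau n}$.

Let $\mathcal A_n$ consist of the $6d$ half-spaces and the sets $\{g'>g_0\}$, for $g'$ in the net. For every $(H,\theta)\in\mathcal B$ with $H\in\mathcal H_{k_n}$, some $A\in\mathcal A_n$ satisfies
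$$|G_{H,\theta}(A)-G_0(A)|>3\varepsilon .$$
Indeed, a half-space works if $\theta\notin K$, and the set belonging to the nearest net point works otherwise.

Let $\Omega_n$ be the event that every $A\in\mathcal A_n$ has empirical frequency within $\varepsilon$ of $F_n(A)$. By Hoeffding's inequality,
$$P(\Omega_n^c)\le2(6d+e^{n\varepsilon^2})e^{-2n\varepsilon^2},$$
which is summable.

For large $n$ we have $\|F_n-G_0\|\le\varepsilon$. Then, for $(H,\theta)$ as above, $\Omega_n$ forces the frequency of $A$ to differ from $G_{H,\theta}(A)$ by more than $\varepsilon$. Hoeffding's inequality again gives
$$E[\mathbf 1_{\Omega_n}L_n(H,\theta)]\le G_{H,\theta}^{\otimes n}(\Omega_n)\le2e^{-2n\varepsilon^2}.$$
For $H\notin\mathcal H_{k_n}$ use $EL_n\le1$. By Fubini's theorem, for some $r>0$,
$$E\Big[\mathbf 1_{\Omega_n}\int_{\mathcal B}L_n\,d(\Pi\times\Psi_+)\Big]\le Ce^{-2rn}.$$
Markov's inequality and the Borel–Cantelli lemma now give, almost surely for large $n$,
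$$\int_{\mathcal B}L_n\,d(\Pi\times\Psi_+)\le e^{-rn}.\tag{6}$$

**Step 3: conclusions.** Whenever $\Psi_-\le\Psi_n\le\Psi_+$, the mass $\Pi_n(\mathcal B)$ is at most the integral in (6) divided by the integral in (5). This proves (a), in both modes of convergence.

Part (b) follows because the predictive law is within $\int\|G_{H,\theta}-G_0\|\,d\Pi_n$ of $G_0$.

Part (c) follows from (a) and Lemma 5(ii). If $H_0$ has no atoms, its distribution function is continuous. By Pólya's theorem, weak convergence to $H_0$ then implies uniform convergence of distribution functions.

For full support, apply Lemma 3(i) to an arbitrary $H\in\mathcal H$. Dominated convergence gives $\int(q_H-q_{H_m})^+\to0$. As in Step 1, the set $\{H':H'\ge e^{-\delta}H_m\}$ has positive prior mass. By Lemma 1, its laws lie within $2d\delta$ of the law $q_{H_m}$. ∎

## 6. Recovering the theorems of Padoan and Rizzelli

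**The true density.** In [PR], either $h_0$ extends continuously to $S$, or $d=2$ and $h_0$ is continuous, bounded away from zero, and tends to infinity at both ends. In the second case, their block-maxima theorems also assume that $h_0\in L^{1+\gamma}$ for some $\gamma>0$.

**Lemma 6.** *If $h_0$ is bounded, then $(\mathrm E_1)$ and $(\mathrm E_4)$ hold. If $d=2$, then $(\mathrm E_p)$ is equivalent to*
$$\int_0^1w(1-w)\,h_0\,(\log^+h_0)^p\,dw<\infty.\tag{7}$$

*Proof.* Let $H_*$ be the average of $H_\perp$ and the uniform law on $S$. It is a Bernstein measure. If $h_0$ is bounded, then $H_*\ge e^{-\delta}H_0$ for some $\delta$. Lemma 1 and (2) give $\log^+q_0\le C(1+T+|s|)$, which has all moments.

For $d=2$, use the coordinates $T$ and $w=e^{s_1}/|e^s|$, and put $v=w(1-w)$. Then
$$ds=\frac{dT\,dw}{Tv},\qquad D_{\{1,2\}}=2v^2Th_0,\qquad D_{\{1\}}D_{\{2\}}\le e^{-s_1-s_2}=vT^2 .$$
Since $T/2\le V_{H_0}\le T$, we obtain
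$$2v^2Te^{-T}h_0\le q_0\le vTe^{-T/2}(T+2vh_0).$$
The upper bound gives $E_0(\log^+q_0)^p\le C\int(1+vh_0)(1+\log^+h_0)^p\,dw$. This is finite under (7).

Conversely, on $1\le T\le2$ the lower bound gives $q_0\ge cv^2h_0$. So $(\mathrm E_p)$ implies $\int vh_0\{\log^+(cv^2h_0)\}^p\,dw<\infty$. This implies (7), because $v|\log(cv^2)|^p$ is bounded. ∎

Thus $(\mathrm E_4)$ holds in all their block-maxima theorems. Condition $(\mathrm E_1)$ holds in all the others, except when $d=2$ and (7) fails for $p=1$. That exception is correction 1.

**Exact data.** Use setting (I) with a fixed prior $\Psi$. Known margins correspond to $\Psi=\delta_{\theta_0}$. Condition (M) also holds for priors of full support, and for Weibull priors with $\mu=\mu_0$ known and full support on $(\omega,\sigma)$. For an unknown Weibull endpoint, (M) is correction 3. It holds whenever $\theta_0$ is interior to the support. This gives Theorems 3.9, 3.13, 3.15, 3.17 and Corollary 3.14, with the stated corrections.

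**Block maxima.** Let $X_{ni}=(M_{ni}-b_n)/a_n$ be the normalised block maxima, with $b_n=0$ in the Fréchet case. In [PR] it is assumed that $\|F_n-G_0\|\to0$; their Condition 4.1 is a sufficient condition for this, taken from [FPR]. Their Condition 4.3 is $f_n\le Jg_0$. So we are in setting (II).

Their prior on the shapes is fixed and charges every neighbourhood of the true shape. After normalisation, the scales and locations have independent priors with densities
$$t^{-1}\pi_{\rm sc}(\sigma/t)\qquad\text{and}\qquad t^{-1}\pi_{\rm loc}((\mu-z)/t).$$
Here $t=\hat\sigma_n/a_n\to1$ and $z=(\hat\mu_n-b_n)/a_n\to0$, almost surely or in probability.

For $(t,z)$ near $(1,0)$, their Conditions 4.5, 4.13 and 4.17 bound these densities above by fixed integrable functions. They also bound them below by positive constants near $\sigma=1$ and $\mu=0$. This is (M).

The theorem therefore applies. Undoing the normalisation preserves Hellinger distances, which gives Theorems 4.6, 4.14 and 4.18, including their primed conclusions, subject only to correction 2.

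## 7. The corrections are necessary

We use discrete priors with rapidly decreasing weights, in the spirit of Freedman [F].

**Proposition 7.** *Let the data be i.i.d. from $G_0$, and let $\Theta_0\ni\theta_0$ be closed in $\Theta$. In each case below there are a prior $\Pi$ satisfying (P), and a prior $\Psi$ with support $\Theta_0$ and an atom at $\theta_0$, such that $\liminf_n\Pi_n(H\in U)=0$ almost surely.*

*(i) $(\mathrm E_1)$ fails, and $U$ is a suitable weak neighbourhood of $H_0$.*

*(ii) $(\mathrm E_1)$ holds, $p=H_0(\{e_1\})>0$, and $U=\{H:H(\{e_1\})>p/2\}$.*

*Proof.* For Bernstein $H$, consider the almost sure limit
$$\ell(H,\theta)=\lim_n\frac1n\sum_{i\le n}\log\frac{g_{H,\theta}}{g_{H_\perp,\theta_0}}(X_i)\in[-\infty,\infty).$$
If $\theta\succeq\theta_0$, the limit exists by the strong law, since (2) and (3) bound the summand above by an integrable function. Otherwise the likelihood is eventually zero. We claim that
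$$\sup_{H\notin U\text{ Bernstein}}\ell(H,\theta_0)>\ell(H',\theta)\quad\text{for every Bernstein }H'\ne H_0\text{ and every }\theta.\tag{8}$$

In case (i), take $\delta=1$ in (4), which does not use $(\mathrm E_1)$. Fatou's lemma gives $\ell(H_m^1,\theta_0)\to\infty$. Also $H^1_m\to e^{-1}H_0+(1-e^{-1})H_\perp$. This limit differs from $H_0$, because $H_\perp$ satisfies $(\mathrm E_1)$. Choose $U$ whose closure excludes the limit.

In case (ii), take $h_m$ from Lemma 3(i) and add $p$ times the density of $\mathrm{Dir}(m,1,\dots,1)$. Rescale by factors tending to one so that completions $\tilde H_m$ exist. Then
$$\tilde H_m(\{e_1\})\to0,\qquad\tilde H_m\to H_0\ \text{weakly},\qquad\liminf\tilde h_m\ge h_0\ \text{a.e.}$$
The convex functions $V_{\tilde H_m}$ converge pointwise to $V_{H_0}$, so their first derivatives $-D_{\{j\}}$ converge a.e. Fatou's lemma handles the other $D_I$. Thus $\liminf q_{\tilde H_m}\ge q_0$ a.e.

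The proof of Lemma 3(ii), applied to $\tilde H_m$, now gives Bernstein measures outside $U$ with arbitrarily small Kullback–Leibler divergence from the truth. By Lemma 5(ii), every pair with $H'\ne H_0$ has positive divergence. This proves (8).

Choose a sequence $\theta^1=\theta_0,\theta^2,\dots$ dense in $\Theta_0$. Choose $k_m\ge k_*$ and $H^{(m)}\in\mathcal H_{k_m}\setminus\{H_0\}$ as follows.

- For each $k\ge k_*$, the odd-indexed terms with $k_m=k$ are dense in $\mathcal H_k$.
- For even $m$, use (8) to take $H^{(m)}\notin U$ with $\ell(H^{(m)},\theta_0)>\ell(H^{(i)},\theta^j)$ for all $i<m$ and $j\le m$.

We take $\Pi\propto\sum_m c_m\delta_{H^{(m)}}$ and $\Psi\propto\sum_m c_m\delta_{\theta^m}$, with $0<c_m\le2^{-m}\exp(-k_m^{d-1})$. Then (P) holds.

The weights are chosen recursively. Suppose $m$ is even and $c_1,\dots,c_m$ are fixed. Put $Z_n=c_mc_1L_n(H^{(m)},\theta_0)>0$. By the choice of $H^{(m)}$, there is $n_m\ge m$ such that, with probability at least $1-2^{-m}$,
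$$\sum_{i<m,\ j\le m}c_ic_jL_{n_m}(H^{(i)},\theta^j)\le Z_{n_m}/m .$$
The corresponding sum over $\max(i,j)>m$ has mean at most $2\sum_{i>m}c_i$. By Markov's inequality it obeys the same bound with the same probability, provided $\sum_{i>m}c_i\le\tau_m$ for a suitable $\tau_m>0$. Impose $c_i\le2^{-i}\tau_m$ on all later weights.

All remaining pairs have $i=m$. By the Borel–Cantelli lemma, almost surely $\Pi_{n_m}(H\in U)\le2/m$ for all large even $m$. ∎

**Correction 1.** By the theorem, Proposition 7(i) and Lemma 5(ii), condition $(\mathrm E_1)$ is necessary and sufficient for Hellinger consistency under all priors satisfying (P) and (M).

The class in [PR] contains densities that violate it. Start with $\{w(1-w)\}^{-1/2}$. For each $m\ge3$, add a triangular spike at $1/m$ of area $2^{-m}$ and height $\exp(4^m)$. Multiply by a small constant and complete. For $p=1$, the $m$th spike contributes at least a constant times $2^m/m$ to (7). The error is in [PR, Proposition C.8], where a power bound on $h_0$ is inferred from integrability.

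**Correction 2.** For $d=2$, the set $U$ in Proposition 7(ii) contains a Kolmogorov–Smirnov ball around $H_0$. An atom at $e_2$ is symmetric. The error is in [PR, Proposition C.2(ii)]: derivatives of convergent convex functions need not converge uniformly up to the endpoints.

The failure persists in setting (II), for any $\Psi_n$ satisfying (M). For each Bernstein $H'\ne H_0$, Lemma 5(ii) and Step 2 give $\int L_n(H',\theta)\,d\Psi_+\le e^{-rn}$ eventually, for some $r>0$. For each $c>0$, Step 1 with the measures $\tilde H_m$ gives a Bernstein $H\notin U$ with $\int L_n(H,\theta)\,d\Psi_-\ge e^{-cn}$ eventually. These two bounds replace (8) in the construction of $\Pi$.

**Correction 3.** Fix $\omega=\omega_0$ and $\sigma=\sigma_0$. Give $\mu_0+\mathbf 1$ weight one and $\mu_0-\mathbf 1/m$ weight $c_m>0$, and normalise. This prior has compact support and charges every neighbourhood of $\theta_0$.

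The likelihood at $\mu_0+\mathbf 1$, integrated over $\Pi$, is always positive. At each of the other atoms it is eventually zero. Choose $n_m\ge m$ so that the first $m$ of these likelihoods vanish with probability at least $1-2^{-m}$. Then make the later weights small, as above. Almost surely, the posterior mass of $\mu_0+\mathbf 1$ tends to one along $(n_m)$.
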